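# Isospectrality, iso-length spectrality and the complete list of transplantable pairs for tree-like unfolded domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domains obtained by unfolding a planar building block along a tree are considered. Transplantability of two such domains is known to be sufficient for isospectrality and for iso-length spectrality. It is proved here to be necessary as well when the block is generic. For the Dirichlet spectrum this holds under generic deformation of any smooth non-reflecting arc, and for the length spectrum it holds in an explicit open family of blocks. The transplantable pairs are then determined for every number $N$ of blocks and every number of reflecting segments. Each is one of the known pairs with 7, 13 or 15 pieces, formed from a larger block which is itself an unfolded domain. Consequently pairs exist only when 7, 13 or 15 divides $N$, there are no transplantable triples, and the pairs can be counted in closed form.

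## 1. Introduction

Kac [1] asked whether a planar domain is determined by the eigenvalues of its Dirichlet Laplacian. Two domains with the same eigenvalues are called isospectral. They are called iso-length spectral if their closed billiard trajectories have the same lengths. Multiplicities are counted in both cases.

Gordon, Webb and Wolpert [2] answered Kac's question negatively by means of Sunada's method [3]. Buser, Conway, Doyle and Semmler [4] then gave seventeen families of examples. All are unfolded from a building block, and their isospectrality is verified by transplanting eigenfunctions. Sixteen families are tree-like and have 7, 13 or 15 blocks. The remaining one has 21 blocks, some of which surround an interior vertex.

Okada and Shudo [5] proved that two unfolded domains are transplantable exactly when every word in the reflecting segments has equally many closed lifts to both. This condition implies isospectrality and iso-length spectrality. They also enumerated the tree-like pairs with $N\le13$ by computer. Transplantability is now known to be equivalent to Sunada's condition [6, 7]. Two problems remain.

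The first is whether either spectrum implies transplantability. Without such a converse the two spectra are related only through a common sufficient condition. For closed manifolds Pesce [8] proved a generic converse of Sunada's theorem by varying the metric. That freedom is not available for a flat domain, where only the boundary can move.

The second is to list the pairs for all $N$. Giraud and Thas treated the pairs whose group is a projective special linear group (see [9]). Schillewaert and Thas [10] treated all 2-transitive groups and proposed the removal of this hypothesis as the last step of a classification. The later analysis [7] assumes primitivity, while Herbrich [6] generates infinitely many further pairs by substitution.

A related problem concerns polynomials, because a tree-like unfolding rule is the monodromy of a polynomial. Indecomposable polynomials were studied by Fried [11] and Müller [12]. Recently Behajaina, König and Neftin [13] determined when $f(X)-g(Y)$ is reducible. One alternative in their theorem is that $f$ and $g$ have a common left factor. This does not decide whether the two monodromy representations are equivalent, and for general polynomials there are additional equivalent pairs, such as one of degree 8 with group $GL_2(3)$ (cf. [14]).

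This paper solves the second problem for tree-like domains and the first for generic blocks. Section 2 fixes the notation. Sections 3 and 4 derive transplantability from the eigenvalues and from the lengths, respectively. Section 5 gives the complete list of pairs, and section 6 discusses what is left open.

## 2. Unfolded domains and their matrix representation

A *building block* $B$ is a compact connected Lipschitz region in the plane with $k\ge2$ non-overlapping straight boundary segments, called *mirrors*. The mirrors are labelled by *colours* $s\in S$, and $R_s$ denotes reflection in mirror $s$. The rest of the boundary is called *free*.

An unfolding rule is a finite set $P$ on which each colour acts as an involution, possibly the identity. Each transposition of $s$ is drawn as an edge of colour $s$, and each fixed point is a *loop* of colour $s$. A colour is *active* if it has an edge. We always assume that the edges form a tree, and call $P$ itself a *tree*.

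The unfolded domain $P(B)$ consists of $N=|P|$ copies of $B$ glued according to $P$. It is regarded as a flat surface, so overlaps in the plane play no role.

Let $W$ be the free product of the groups of order two generated by the colours, and let $G_P$ be its image in the symmetric group of $P$. A word $w$ acts by a permutation matrix $M^P_w$, and we put $n^P(w)=\operatorname{Tr}M^P_w$. Two trees are *transplantable* if an invertible matrix $T$ satisfies
$$TM^P_s=M^Q_sT\qquad(s\in S).$$
They are *isomorphic* if $T$ can be chosen to be a permutation matrix. By [5], transplantability is equivalent to $n^P=n^Q$, and it implies both kinds of isospectrality. In the length spectrum we count oriented closed trajectories, repetitions included, that avoid tangencies and the corners of the blocks.

Let $D_s$ be obtained from $M_s^P$ by changing the sign of its diagonal. A Dirichlet eigenfunction on $P(B)$ is a function $u:B\to\mathbb R^N$ which vanishes on the free boundary and continues analytically across mirror $s$ by
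$$u(R_sx)=D_su(x).\tag{1}$$
A tree is bipartite, so a single diagonal sign matrix conjugates every $D_s$ to $-M^P_s$. For the product $D_w$ along a word we therefore have
$$\operatorname{Tr}D_w=(-1)^{|w|}n^P(w).\tag{2}$$

We deform the block as follows. Use coordinates $(\xi,\eta)$. Suppose that the rectangle $[-r,r]\times[-2b,2b]$ avoids the mirrors of a block $B_0$ and meets $B_0$ exactly in its upper half. Let
$$\mathcal H=\{h\in C^\infty[-r,r]:\ h(\pm r)=0,\ |h|<b\},$$
and let $B_h$ be obtained by replacing the side $\eta=0$ with the graph of $h$. Every block with a smooth free arc has the form $B_h$. "Generic" means outside a meagre subset of the Baire space $\mathcal H$.

## 3. Transplantability and isospectrality

The first variation of an eigenvalue involves only the pointwise norm of the boundary data. The second variation also involves inner products of the data at different points, and these turn out to determine $n^P$.

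**Proposition 1.** *If $P$ and $Q$ are not transplantable, then the set of $h\in\mathcal H$ for which $P(B_h)$ and $Q(B_h)$ are isospectral is closed and nowhere dense.*

*Proof.* Choose $\psi\in C_c^\infty(-2b,2b)$ with $\psi(0)=1$ and $|\psi'|\le1/b$. Pull functions back to $B_0$ by $(\xi,\eta)\mapsto(\xi,\eta+h(\xi)\psi(\eta))$ and multiply by the square root of the Jacobian. The resulting quadratic forms have a fixed domain. They depend continuously on $h$, and analytically along segments of $\mathcal H$.

The set in question is therefore closed. Along a segment, the eigenvalues and orthonormal eigenfunctions form analytic branches [15, ch. VII]. If the set has an interior point, the branches for $P$ and $Q$ coincide on every segment from that point. Since $\mathcal H$ is convex, the domains are then isospectral for all $h$. We show that this forces $n^P=n^Q$.

*Step 1: the second variation.* Let $\lambda=\kappa^2>0$ be an eigenvalue of $P(B_0)$. Take $h=tf$ with $f\in C_c^\infty(-r,r)$, and let $\lambda_j(t),u_j(t)$ be the branches through $\lambda$. Put $u_j=u_j(0)$ and $p_j(\xi)=\partial_\eta u_j(\xi,0)$. Hadamard's formula reads
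$$\lambda_j'(t)=\int f\,(1+t^2f'^2)\,|\partial_\eta u_j(t)(\xi,tf(\xi))|^2\,d\xi .$$
The Helmholtz equation gives $\partial_\eta^2u_j=0$ on $\eta=0$. Hence
$$\lambda_j''(0)=2\int f\,\langle p_j,\partial_\eta\dot u_j\rangle\,d\xi .$$
Here $(-\Delta-\lambda)\dot u_j=\lambda_j'(0)u_j$. The function $\dot u_j$ equals $-fp_j$ on the flat side and satisfies the original conditions elsewhere.

The component of $\dot u_j$ in the eigenspace contributes nothing. Indeed, Green's formula gives $\int f\langle p_i,p_j\rangle=\lambda_j'(0)\delta_{ij}$, and normalization gives $\dot u_j\perp u_j$.

Let $\mathcal R(x,y)$ be the matrix kernel of the reduced resolvent at $\lambda$, with $x=(\xi,\eta)$ and $y=(\xi',\eta')$. By Green's formula the other component of $\dot u_j$ is
$$-\int\partial_{\eta'}\mathcal R(x,(\xi',0))\,f(\xi')p_j(\xi')\,d\xi'.$$
Thus $\sum_j\lambda_j''(0)$ is a quadratic form in $f$ whose expression does not depend on the orthonormal basis $u_j$. It is the same for $P$ and $Q$. Polarize it on functions with disjoint supports. It follows that, for $\xi\ne\xi'$, the quantity
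$$\sum_j\langle p_j(\xi),\Gamma(\xi,\xi')p_j(\xi')\rangle,\qquad \Gamma=\partial_\eta\partial_{\eta'}\mathcal R\big|_{\eta=\eta'=0},\tag{3}$$
is the same for $P$ and $Q$.

*Step 2: the singularity on the diagonal.* Let $y^*$ be the reflection of $y$ in the $\xi$-axis. Near the flat side, subtract from $\mathcal R$ the half-plane kernel
$$-\tfrac14\big[Y_0(\kappa|x-y|)-Y_0(\kappa|x-y^*|)\big]\,\mathrm{Id},$$
where $Y_0$ is the Bessel function. After odd reflection in both variables, the difference is mapped to a smooth function by the elliptic operator $-\Delta_x-\Delta_y-2\lambda$. It is therefore smooth. With $\tau=\xi-\xi'$ we obtain
$$\tau^2\,\Gamma=-\tfrac\kappa2|\tau|Y_1(\kappa|\tau|)\,\mathrm{Id}+\text{smooth}=-\tfrac\kappa\pi\,\tau J_1(\kappa\tau)\log|\tau|\;\mathrm{Id}+\text{smooth}.$$

Let $a(\xi,\xi')$ be the difference between the sums $\sum_j\langle p_j(\xi),p_j(\xi')\rangle$ for $P$ and for $Q$. It is real analytic, by odd reflection of the eigenfunctions. By (3), the function $a\,\tau J_1(\kappa\tau)\log|\tau|$ extends smoothly across $\tau=0$. So $a$ vanishes there to infinite order, and $a\equiv0$.

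*Step 3: continuation across the mirrors.* Let $\Theta_w(x,y)$ be the difference between the sums $\sum_j\langle u_j(x),D_wu_j(y)\rangle$ for $P$ and for $Q$. It solves the Helmholtz equation in each variable.

For the empty word, $\Theta_\emptyset$ vanishes when either variable lies on the flat side, and its mixed normal derivative there is $a=0$. Uniqueness for the Cauchy problem, applied first in $x$ and then in $y$, gives $\Theta_\emptyset\equiv0$.

By (1), the continuation of $\Theta_w$ across mirror $s$ satisfies $\Theta_w(x,R_sy)=\Theta_{ws}(x,y)$. Induction on the length of $w$ gives $\Theta_w\equiv0$ for all $w$.

Finally, integrate $\Theta_w$ against $\varphi(x)\varphi(y)$, where $\varphi$ is a real test function of unit norm, and sum over all eigenvalues. Parseval's identity shows that $\operatorname{Tr}D_w$ is the same for $P$ and $Q$. By (2), $n^P=n^Q$. (Q.E.D.)

## 4. Transplantability and iso-length spectrality

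To read $n^P(w)$ from the lengths, we need a closed trajectory in $B$ that realizes $w$ and shares its length with no other.

Let $B_0$ be a polygon with the origin in the interior of a free side. Assume that the perpendicular from the origin to each mirror ends at an interior point of that mirror and otherwise runs in the interior of $B_0$. Half of a regular $2k$-gon, cut along a diagonal and with the origin at the centre, is an example.

Let $\nu_s$ be the unit directions of the perpendiculars. Choose $c$ so that they lie in the open cone $|\xi|<c\eta$, and put
$$\mathcal H_c=\{h\in\mathcal H:\ h''<0,\ c<|h'(\pm r)|<2c\}.$$
For small $r$ this is a non-empty open set. Its blocks have a small dispersing bump on the free side.

**Proposition 2.** *Let $r$ be sufficiently small. For generic $h\in\mathcal H_c$, any two trees $P,Q$ for which $P(B_h)$ and $Q(B_h)$ are iso-length spectral are transplantable.*

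*Proof.* *Step 1: every word is realized.* The bump $\Omega=\{0\le\eta\le h(\xi)\}$ is convex and has diameter $O(r)$. Given a cyclic word $w=s_1\cdots s_m$, in which adjacent letters may be equal, minimize
$$\sum_j|x_{j+1}-R_{s_j}x_j|\qquad(x_j\in\Omega,\ j\in\mathbb Z/m).$$
The gradient with respect to $x_j$ is $-(e_j+e_j')$, where $e_j$ and $e'_j$ are the unit vectors from $x_j$ towards $R_{s_j}x_{j+1}$ and $R_{s_{j-1}}x_{j-1}$. Uniformly in $w$ and $h$,
$$e_j=\nu_{s_j}+O(r),\qquad e'_j=\nu_{s_{j-1}}+O(r).$$
So these vectors and their sum lie in the cone.

At the minimum, $x_j$ maximizes $\langle\,\cdot\,,e_j+e_j'\rangle$ on $\Omega$. It is thus the interior point of the arc whose normal is parallel to $e_j+e_j'$. This is the law of reflection, and both vectors point out of $\Omega$. The path from $x_j$ to $x_{j+1}$ by way of mirror $s_j$ stays above the $\xi$-axis and within $O(r)$ of the perpendicular. It therefore meets no other boundary point.

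We obtain a closed trajectory $o_w$ that hits the arc and the mirrors $s_1,\dots,s_m$ alternately. Suppose that $w$ contains consecutive letters $sst$ with $s\ne t$. Then two successive reflection points on the arc are distinct, because their normals are close to the directions of $\nu_s$ and $\nu_s+\nu_t$.

*Step 2: the length of $o_w$ is generically simple.* We use jet transversality, as Petkov and Stoyanov do in [16]. Let $w$ contain $sst$, and let $o'$ be a closed trajectory of the same length as $o_w$, different from $o_w$ and its reverse. Let $x_1,\dots,x_n$ be the distinct points of the arc hit by at least one of the two.

Unfold the reflections in the straight sides. The two lengths become functions $\Phi,\Phi'$ of $(x_1,\dots,x_n)\in\mathbb R^{2n}$. Each is a sum of terms $|x_j-Ax_i|$, where $A$ lies in the countable group generated by these reflections. If $o'$ misses the arc, $\Phi'$ is instead a constant from a countable set. Only countably many pairs $(\Phi,\Phi')$ can occur.

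We claim that $\Phi-\Phi'$ vanishes on no open set. By step 1, $\Phi$ contains a term $|x_j-Ax_i|$ with $i\ne j$. Its square is an irreducible real quadratic polynomial, and the square of no different term is proportional to it. Square roots of distinct square classes are linearly independent over the field of rational functions. Hence vanishing on an open set would force $\Phi'$ to contain the same term. Then $o'$ or its reverse would leave $x_i$ in the same direction as $o_w$, which is excluded.

The equation $\Phi=\Phi'$ thus confines $(x_1,\dots,x_n)$ to a countable union of submanifolds of positive codimension. By the law of reflection, $\nabla_{x_i}(\Phi+\Phi')$ is a non-zero normal to the arc at $x_i$. This determines the $n$ slopes of $h$ at these points.

The 1-jets of $h$ at $n$ distinct points must therefore lie in a countable union of submanifolds of codimension at least $n+1$. By the multijet transversality theorem [17, ch. II], whose proof uses only local perturbations, this does not happen for generic $h$.

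*Step 3: conclusion.* Given a word $w$, put $w'=w\,s^{2M}t^{2M}$ with $s\ne t$ and $M>|w|$. This word represents the same element of $W$. It contains $sst$ and is not cyclically a proper power, so $o_{w'}$ is primitive.

By step 2, the length of $o_{w'}$ has multiplicity $n^P(w)$ or $2n^P(w)$ in $P(B_h)$. The first value applies when $o_{w'}$ is its own reverse, so the factor does not depend on $P$. Equal length spectra therefore give $n^P=n^Q$. (Q.E.D.)

There are only countably many pairs of trees. Propositions 1 and 2, together with [5], give the following.

**Theorem 1.** *For generic $h\in\mathcal H$, and simultaneously for all trees $P,Q$ of all sizes, $P(B_h)$ and $Q(B_h)$ are isospectral if and only if $P$ and $Q$ are transplantable. In the setting of proposition 2, for generic $h\in\mathcal H_c$,*
$$\text{isospectrality}\iff\text{transplantability}\iff\text{iso-length spectrality}.$$

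## 5. List of transplantable pairs for all $N$

### 5.1. Composite blocks and elementary pairs

The domain $U(B)$ is itself a building block, with one mirror for each loop of $U$. Let $F$ be a tree whose colours are the loops of $U$. Define a tree $U\circ F$ on the set $U\times F$ by
$$s(u,x)=\begin{cases}(su,x)&\text{if }su\ne u,\\ (u,\varepsilon x)&\text{if }\varepsilon=(u,s)\text{ is a loop}.\end{cases}$$
Then $(U\circ F)(B)=F(U(B))$. If $T$ transplants $F$ to $F'$, then $\mathrm{Id}\otimes T$ transplants $U\circ F$ to $U\circ F'$. This is a case of Herbrich's substitution [6].

Call a tree $F$ *elementary* if $G_F$ is $PSL_3(2)$, $PSL_3(3)$ or $PSL_4(2)$, acting on the 7, 13 or 15 points of its projective space. The involutions of these groups have 2, 4, and 4 or 6 transpositions, respectively. An elementary tree therefore has exactly three active colours, and at least three loops of every colour.

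Letting the same involutions act on hyperplanes gives the *dual* tree $F^*$. The two actions have the same character but are inequivalent, so $F^*$ is transplantable to $F$ and not isomorphic to it. These pairs are the tree-like examples of [4]; see [9, 10].

**Theorem 2.** *Two trees $P,Q$, with any number of colours, are transplantable and non-isomorphic if and only if*
$$P\cong U\circ F,\qquad Q\cong U\circ F^*$$
*for some tree $U$ and some elementary tree $F$. The tree $P$ determines $Q$ up to isomorphism.*

In the proof, a *partition* always means a $W$-invariant partition of the vertices, and its classes are called *cells*. A partition is *minimal* if its cells have more than one vertex and only the partition into single vertices is finer. Let $g$ be the product of all colours in a fixed order. A product of the transpositions along the edges of a tree is an $N$-cycle, so $g$ is an $N$-cycle. We need three basic facts.

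**(a)** A partition with $d$ cells consists of the orbits of $g^d$, and so is determined by its cell size. Each edge of the quotient $U$ lifts to $N/d$ edges. Hence $U$ has fewer than $d$ edges and is a tree. Identifying the cells along the edges of $U$ gives $P=U\circ F$.

The stabilizer of a cell acts on it as $G_F$, and partitions of $F$ give partitions of $P$. The given partition is minimal exactly when $F$ is primitive. The word $g^d$ passes once through each loop of $U$, so it acts on a cell as a product of all colours of $F$, each taken once.

**(b)** The group of colour-preserving automorphisms of a tree $U$ acts freely on vertices, hence on loops. It preserves the centre of the tree, so its order is at most two. An automorphism $\tau$ permutes the loops and turns $F$ into a recoloured tree $F^\tau$. By (a), $U\circ F\cong U\circ F'$ if and only if $F'\cong F^\tau$ for some $\tau\in\operatorname{Aut}U$.

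**(c)** For $d\mid N$, a partition with $d$ cells exists exactly when the space of vectors fixed by $g^d$ is $W$-invariant. That space is then the permutation representation of the quotient. Transplantable trees therefore have partitions of the same sizes, with transplantable quotients. They also have the same group, as a quotient of $W$. Compare [11, 14].

### 5.2. Primitive trees and minimal partitions

By Riemann's existence theorem, a tree with $m$ vertices is the monodromy of a polynomial of degree $m$ with one critical value for each active colour. We use the following part of Müller's classification [12] (see also [18]):

> If an indecomposable complex polynomial has at least three finite critical values, then its monodromy group is alternating, symmetric, or one of $PSL_3(2)$, $PSL_3(3)$, $PSL_4(2)$ in degree 7, 13, 15, respectively.

A primitive tree with $m\ge2$ vertices is thus of one of four types:

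1. $m=2$, with one active colour;
2. a path in two alternating colours, with $m$ an odd prime and dihedral group;
3. a tree with at least three active colours and group $S_m$ ($m\ge4$) or $A_m$ ($m\ge5$ odd);
4. an elementary tree.

**Lemma 1.** *An automorphism of a group of type 3 or 4 that fixes an $m$-cycle is conjugation by a power of that cycle. Two transplantable primitive trees are either isomorphic or dual elementary trees.*

*Proof.* An automorphism of type 3 that takes an $m$-cycle to an $m$-cycle is induced by a permutation, since the outer automorphisms of $S_6$ do not preserve 6-cycles.

In type 4 the outer automorphism group has order two and is generated by duality. Duality sends an $m$-cycle to a conjugate of its inverse. The cycle is not conjugate to its inverse, because $-1$ is not a power of the field size modulo $m$. So an automorphism fixing the cycle is inner. In both types the first assertion follows, since an $m$-cycle generates its own centralizer in $S_m$.

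Transplantable trees have the same active colours, and these determine a tree of type 1 or 2. In types 3 and 4 the two actions differ by an automorphism that takes an $m$-cycle to an $m$-cycle. Up to a relabelling of vertices, it is the identity or duality. (Q.E.D.)

The next lemma is a form, for trees, of Ritt's description of polynomials with two decompositions.

**Lemma 2.** *Suppose that $P$ has two minimal partitions, with cell sizes $m_1,m_2$. These sizes are coprime; let $m_1$ be odd. Then $P\cong U\circ(F_1\times F_2)$, where $F_i$ is primitive with $m_i$ vertices. Every colour active in $F_2$ has exactly one loop in $F_1$. Neither $F_1$, nor $F_2$, nor a cell of either partition is elementary.*

*Proof.* By (a), the common refinement has cell size $\gcd(m_1,m_2)$, which must be 1. The join has cell size $m_1m_2$; let $U$ be its quotient. A cell of the join is the product of its two quotients $F_1,F_2$. Each $F_i$ is primitive, because a minimal cell maps onto it bijectively.

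Let $e_i(s)$ be the number of edges of colour $s$ in $F_i$. The product has $m_1e_2(s)+m_2e_1(s)-2e_1(s)e_2(s)$ edges of that colour. Since all three graphs are trees, summation gives
$$\sum_se_2(s)\,\big(m_1-2e_1(s)-1\big)=0 .$$
As $m_1$ is odd, no term is negative. So each colour active in $F_2$ has exactly one loop in $F_1$, and hence $(m_1-1)/2$ edges there. In particular $F_1$ is not elementary, and $F_2$ has at most two active colours.

If $F_2$ has two active colours, they are also the only ones active in $F_1$. All groups concerned are then solvable. If it has one, then $m_2=2$. The active colours of a cell of size $m_1$ then occur in pairs, one over each vertex of $F_2$, so their number is not three. (Q.E.D.)

In particular, **if $F$ is elementary, then $U\circ F$ has only one minimal partition.**

**Lemma 3.** *Let $\gamma$ be a product of all colours of a tree $F$, each taken once. Suppose that $\langle\gamma\rangle$ contains a subgroup $C$, of order 4 or of odd prime order, which is normal in $G_F$. Then $F$ has exactly two active colours.*

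*Proof.* The orbits of $C$ give a decomposition $F=F_0\circ F_1$, in which $G_{F_1}$ normalizes a regular cyclic group. The tree $F_1$ has exactly two active colours. For $|C|=4$, three would generate $S_4$. For $|C|$ odd, every active colour has $(|C|-1)/2$ edges.

Each colour of $F$ centralizes or inverts $C$. By (b), they do not all centralize it. Since $\gamma$ centralizes $C$, at least two colours $s,t$ invert it.

Every loop of $F_0$ of colour $s$ or $t$ is active in $F_1$. So these two colours have at most two loops in $F_0$ in total, and therefore at least $|F_0|-1$ edges. They must carry all edges of $F_0$ and both of the loops that are active in $F_1$. (Q.E.D.)

### 5.3. Recovering a quotient from the representation

Let $P$ have a minimal partition with cell size $m$ and quotient $Z$. Let $K$ be the kernel of $G=G_P$ acting on $Z$. For $z\in Z$, let $V_z\subset\mathbb Q^P$ be the space of vectors of sum zero supported on the cell $z$, and put $V=\bigoplus_zV_z$.

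The group $K_z$ induced by $K$ on the cell is normal in the primitive group of the cell, and contains the $m$-cycle $g^{|Z|}$. So either $m$ is prime or $K_z$ is 2-transitive. In both cases $V_z$ is an irreducible $\mathbb QK$-module.

Call $z$ and $z'$ *linked* if $V_z\cong V_{z'}$ as $K$-modules. This defines a partition of $Z$. Let $U$ be its quotient, and write $P=U\circ F$. The $K$-isotypic components of $V$ are the spaces $V_u=\bigoplus_{z\in u}V_z$ for $u\in U$.

Linked cells are the main obstacle to the classification. Kernels acting diagonally on several cells are also central to [13]. For trees they can be described completely.

**Lemma 4.** *If $P$ has only one minimal partition and $U\ne Z$, then $F$ has exactly two active colours.*

*Proof.* Identify $F$ with one cell over $U$. It consists of $n>1$ linked minimal cells. The group $K$ has the same kernel on all of them, so its image $\bar K$ in $G_F$ acts faithfully on each. Let $\gamma$ be the restriction of $g^{|U|}$ to $F$. It is an $nm$-cycle, and $\gamma^n\in\bar K$.

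The hypothesis on $P$ is used in the following form:

(∗) No partition of $P$ has cells of size greater than one that meet each minimal cell in at most one point.

*Minimal cells of type 3 or 4.* Here $\bar K\cong K_z$ is itself one of the groups listed under these types. Conjugation by $\gamma$ is an automorphism of $\bar K$ fixing $\gamma^n$. By lemma 1, the element $\gamma^m\ne1$ centralizes $\bar K$.

The centralizer of $\bar K$ is thus a non-trivial normal subgroup of $G_F$. Any of its elements that preserves a minimal cell acts trivially on that cell, because $K_z$ is 2-transitive. Its orbits contradict (∗).

*Minimal cells of type 2.* The subgroup $\langle\gamma^n\rangle$ is characteristic in $\bar K$, and lemma 3 applies.

*Minimal cells of type 1.* Now $\bar K=\{1,\gamma^n\}$. Choose a minimal partition of $Z$ that refines the linking classes. Let $q$ be its cell size and $Z_1$ its quotient, and put $j=g^{|Z_1|}$.

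Suppose first that $q=2$. On $Z$, the element $j$ interchanges the two points of every cell, so it is central in $G/K$. On $F$ it has order 4 and square $\gamma^n$. Its conjugates in $G_F$ are therefore $j^{\pm1}$, and lemma 3 applies.

It remains to exclude $q\ge3$. Let $E$ be a cell of $P$ over $Z_1$. It has $2q$ vertices, and its image $E_0$ in $Z$ is a primitive tree with group $A$. Identify $E$ with $\{\pm e_1,\dots,\pm e_q\}$, so that $G_E$ consists of signed permutation matrices.

By (a), $E$ is $E_0$ doubled along one loop. Thus every colour acts by its permutation matrix on $E_0$, except for one *marked* colour, in whose matrix exactly one diagonal entry is changed to $-1$. Because of the linking, $K$ acts on $E$ as $\{\pm1\}$.

**The case $q\ne4$.** The socle $L$ of $A$ is simple. Let $H$ be the normal subgroup of $G$ consisting of the elements that act trivially on $Z_1$, and through $L$ on every cell of $Z$ over $Z_1$.

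The group $H/K$ projects onto $L$ on each cell. For cyclic $L$ this holds because $j\in H$. Otherwise it follows by taking commutators in the kernel on $Z_1$, since $|A/L|\le2$. A subdirect product of copies of a simple group is a direct power of it, so $H/K$ is a direct power of $L$.

Let $\bar H$ be the image of $H$ in $G_E$. Then $\bar H/\{\pm1\}$ is a direct power of $L$, and it maps onto $L$ with a 2-group as kernel. Hence it is isomorphic to $L$.

This central extension splits. For odd $q$, the determinant provides a splitting. For even $q$ we have $L=A_q$ with $q\ge6$. A double transposition then has a lift that fixes a basis vector, and this lift is an involution. In the non-split double cover of $A_q$ its lifts have order 4. We conclude that
$$\bar H=\{\pm1\}\times L_0,\qquad L_0\cong L,$$
with $L_0$ normal in $G_E$.

If $L$ is cyclic, alternating or $PSL_4(2)$, its point stabilizer has no subgroup of index two. Then $L_0$ has two orbits on $E$, interchanged by $-1$. This contradicts (∗).

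If $L=A$ is $PSL_3(2)$ or $PSL_3(3)$, the diagonal subgroup of $G_E$ is normal and meets $L_0$ trivially. It therefore commutes with $L_0$ and is scalar, so $G_E=\bar H$.

All involutions of $A$ are conjugate, and some colour active on $E_0$ is unmarked. Hence, in every element of $G_E$ lying over an involution or the identity, the non-zero diagonal entries are all equal. The marked colour has at least three such entries, exactly one of which is negative. This is a contradiction.

**The case $q=4$.** Here $A=S_4$, and the three active colours of $E_0$ are transpositions. The product of the non-zero entries is a character of $G_E$. It equals $-1$ on the marked colour and $+1$ on an unmarked transposition, so it does not factor through $S_4$. Thus $G_E$ contains a diagonal matrix with an odd number of entries $-1$. Multiplying by $-1$ if necessary, we find a single sign change.

Let $y\in G$ stabilize $E$ and induce this sign change, and put $j'=yjy^{-1}$. Both $j$ and $j'$ act as 4-cycles on every cell of $Z$ over $Z_1$. Two 4-cycles in $S_4$ either generate the same subgroup or have a 3-cycle as their product. In either case the cube of their product commutes with them. Hence
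$$[(jj')^3,\,j]\in K.\tag{4}$$

On $E$, however, $j$ is a signed 4-cycle with $j^4=-1$. Moreover $j'=j\delta$, where $\delta$ changes the signs of two cyclically adjacent coordinates. Since $j^{-2}\delta j^2=-\delta$, we have $(jj')^2=(j^2\delta)^2=1$ on $E$.

The commutator (4) is therefore conjugate on $E$ to $\delta\,j\delta j^{-1}$. This matrix changes exactly two signs, whereas $K$ acts as $\{\pm1\}$. The contradiction completes the proof. (Q.E.D.)

### 5.4. Proof of theorem 2

Let $F$ be elementary. Then $U\circ F$ and $U\circ F^*$ are transplantable. If they were isomorphic, (b) would give $F^*\cong F^\tau$ for an automorphism $\tau$ preserving the set of three active colours. A free involution cannot preserve a set of three elements. So $\tau=1$, which is impossible because $F\not\cong F^*$.

For the converse we use induction on $N$, allowing all colour sets. The case $N=1$ is trivial. The induction hypothesis and the consequence of lemma 2 give:

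(†) Two transplantable trees with fewer than $N$ vertices are isomorphic if one of them has a minimal partition with non-elementary cells.

Let $P$ and $Q$ be transplantable, with $N$ vertices. By (c), their minimal partitions correspond.

*Case 1: there are at least two minimal partitions.* By lemma 2,
$$P=U\circ(F_1\times F_2),\qquad Q=U'\circ(F_1'\times F_2'),$$
with $|F_i|=|F_i'|$ and $|F_1|$ odd. By (c) and (†), $U\circ F_i\cong U'\circ F_i'$ for $i=1,2$. Use the first isomorphism to identify $U'$ with $U$ and $F_1'$ with $F_1$. The second gives $F_2'\cong F_2^\tau$ for some $\tau\in\operatorname{Aut}U$. If $\tau=1$, then $P\cong Q$.

Otherwise let $\varepsilon$ be active in $F_2$, so that $\tau\varepsilon\ne\varepsilon$ is active in $F_2'$. By lemma 2, applied to $P$ and to $Q$, each of these colours has exactly one loop in $F_1$. So $F_1$ is a path in the colours $\varepsilon,\tau\varepsilon$ with an odd number of vertices. Reversing the path shows that $F_1^\tau\cong F_1$. Therefore
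$$Q\cong U\circ(F_1\times F_2)^\tau\cong P .$$

*Case 2: there is only one minimal partition.* Apply section 5.3 to both trees. By (c), they have the same $G$ and the same $K$. The modules $V$ and $V'$ have equal characters, so they are isomorphic over $\mathbb Q$.

An isomorphism matches their $K$-isotypic components. It thereby identifies the two quotients $U$, and gives $V_u\cong V_u'$ as representations of the stabilizer of $u$. Write $P=U\circ F$ and $Q=U\circ F'$ with this identification.

If $U=Z$, then $F$ and $F'$ are primitive, and $V_u,V_u'$ are their representations on vectors of sum zero. So $F$ and $F'$ are transplantable, and lemma 1 gives the result.

If $U\ne Z$, then $F$ and $F'$ are paths in two colours by lemma 4. They have the same active colours $\varepsilon_1,\varepsilon_2$, namely those acting non-trivially on $V_u$. They are therefore isomorphic, unless $|F|\ge4$ is even and, say, the end edges of $F$ have colour $\varepsilon_1$ while those of $F'$ have colour $\varepsilon_2$.

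In that event $F$ and $F'$ have two-vertex quotients $I_1$ and $I_2$, with edges of colour $\varepsilon_1$ and $\varepsilon_2$ respectively. By (c) and (†), $U\circ I_1\cong U\circ I_2$. By (b), an involution $\tau$ of $U$ interchanges $\varepsilon_1$ and $\varepsilon_2$. Then $F'\cong F^\tau$, and $P\cong Q$.

This completes the induction. Finally, $U\circ F$ has only one minimal partition when $F$ is elementary. It thus determines $U$, and determines $F$ up to $\operatorname{Aut}U$. Hence it determines $U\circ F^*$. (Q.E.D.)

### 5.5. Enumeration

Let $p_m$ be the number of unordered dual pairs of elementary trees with $m$ vertices and three prescribed active colours.

Take three involutions in the relevant linear group, with $m-1$ transpositions in total, whose product is an $m$-cycle. They form a tree. For $m=7,13$ it is primitive because $m$ is prime.

It is also primitive for $m=15$, where two of the involutions are transvections with four transpositions each. A transvection cannot move a cell of size 5. It also fixes a point in every cell of size 3, since these orbits of $g^5$ are projective lines. A quotient with 3 or 5 vertices would thus have at most one active colour, which is impossible.

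By section 5.2, all these triples give elementary trees. Frobenius' formula, with the character tables in [19], counts the triples whose product is a given $m$-cycle:
$$\frac{21^3}{168}\Big(1+\frac19-\frac29\Big)=49,\qquad \frac{117^3}{5616}\Big(1-\frac49+\frac1{27}\Big)=169,$$
$$\frac{105^2\cdot210}{20160}\Big(1-\frac3{49}-\frac{18}{49}+\frac1{49}-\frac1{49}+\frac4{49}\Big)=75 .$$
The last count holds for each of the three positions of the involution with six transpositions. The groups have 2, 4 and 2 classes of $m$-cycles, each with centralizer of order $m$. This gives 14, 52 and 30 trees, so
$$p_7=7,\qquad p_{13}=26,\qquad p_{15}=15 .$$

**Corollary.** *For blocks with three mirrors, the number of unordered pairs of non-isomorphic transplantable trees with $N$ vertices is*
$$\sum_{\substack{m\in\{7,13,15\}\\ N=mn}}p_m\,n\binom{2n-1}{n}.$$

*Proof.* A tree $U$ with $n$ vertices has $n+2$ loops. It therefore carries $p_m\binom{n+2}3$ elementary pairs, on which $\operatorname{Aut}U$ acts freely.

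Rooted three-coloured trees have the generating function $xT(x)^3$, where $T=1+xT^2$. By Lagrange inversion,
$$\sum_U\frac n{|\operatorname{Aut}U|}=\frac3{n+2}\binom{2n}{n-1}.$$
Multiplying by $p_m\binom{n+2}{3}/n$ gives the stated term. By theorem 2, different values of $m$ give different pairs. (Q.E.D.)

The non-zero values for $N\le30$ are listed below. The range $N\le13$ agrees with the computer enumeration in [5].

| $N$ | 7 | 13 | 14 | 15 | 21 | 26 | 28 | 30 |
|---|---|---|---|---|---|---|---|---|
| pairs | 7 | 26 | 42 | 15 | 210 | 156 | 980 | 90 |

## 6. Summary and discussion

Theorems 1 and 2 together answer Kac's question among the tree-like domains unfolded from a generic block. The Dirichlet spectrum determines the unfolding rule unless that rule has the form $U\circ F$ with $F$ elementary. In that case exactly one other rule gives the same spectrum. In particular, the rule is determined whenever $N$ is divisible by none of 7, 13 and 15, and no three distinct rules are isospectral. For generic blocks of the family in section 4, the same holds for the length spectrum.

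Theorem 2 involves no genericity. It also gives the correct form of the 2-transitivity anticipated in [10]. The group of a pair is imprimitive when $|U|>1$, but it becomes one of three 2-transitive groups once $U(B)$ is taken as the building block. The proof depends on the classification of finite simple groups only through [12].

Three questions are not settled here. Theorem 1 needs a free arc, so it does not cover triangles all of whose sides are mirrors. Its length statement is proved only for the family of section 4. Finally, unfolding rules with cycles, such as the 21-block example of [4], lie outside theorem 2, because the product of the colours need not then be an $N$-cycle.
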